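\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\ep{\epsilon}
\def\nb{\bar n}
\def\xb{\bar x}
\def\W{\mathcal{W}}
\def\F{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Range of validity of the canonical equation of adaptive dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The canonical equation of adaptive dynamics describes the motion of a trait in a large asexual population with small mutations. It has been derived from individual-based models in two disjoint ranges of the population scale $K$, the mutation probability $u$ and the mutation size $\sigma$. For the logistic model with a real trait, away from singular points, we derive it under the condition $Ku\log(1+K^2\sigma^2)\to0$, which contains both ranges and connects them. We also prove a converse for centred mutations. It shows that this condition locates the threshold exactly when $\sigma\ge K^{-1+c}$ for some $c>0$, and up to logarithmic factors in general.
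\end{abstract}

\section{Introduction}

Let $K\in\mathbb N$, $u\in(0,1]$ and $\sigma>0$. In a population with traits $x_1,\dots,x_N\in\R$, individual $i$
\begin{equation}\label{eq:model}
\begin{cases}
\text{gives birth} & \text{at rate}\quad B_i=b(x_i),\\
\text{dies} & \text{at rate}\quad D_i=d(x_i)+K^{-1}\sum_{j}\alpha(x_i,x_j).
\end{cases}
\end{equation}
With probability $1-u$ a child is a clone of its parent. Otherwise it is a mutant with trait $x_i+\sigma h$, where $h$ has law $M(x_i,\cdot)$. When everybody has trait $x$ and there is no mutation, $N$ is a logistic birth and death process, and it stays near $K\nb(x)$ for a long time. A rare mutant of trait $x+z$ then grows at rate about $g(x)z$. Here
$$\nb(x)=\frac{b(x)-d(x)}{\alpha(x,x)},\qquad g(x)=b'(x)-d'(x)-\nb(x)\,\partial_1\alpha(x,x).$$

Dieckmann and Law \cite{DL} proposed that, with time measured in units of $1/(Ku\sigma^2)$, the trait of the population solves the \emph{canonical equation}
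\begin{equation}\label{eq:cead}
x'=\nb(x)\int h\,[h\,g(x)]^+\,M(x,dh).
\end{equation}
The usual argument assumes that each mutant is fixed or lost before the next one appears. This assumption is a standing objection to the theory; see Waxman and Gavrilets \cite{WG}. It is therefore natural to ask for which $(K,u,\sigma)$ the equation is true.

The first derivations from \eqref{eq:model} take limits in succession. Champagnat \cite{Ch} lets $K\to\infty$ and $u\to0$ with $\sigma$ fixed, and Champagnat and M\'el\'eard \cite{CM} then let $\sigma\to0$. Champagnat and Lambert \cite{CL} keep $K$ fixed and obtain a diffusion. The simultaneous limit was obtained by Baar, Bovier and Champagnat \cite{BBC}, for integer-valued $h$ and non-vanishing $g$, under the conditions
\begin{equation}\label{eq:bbc}
K^{-1/2+c}\ll\sigma\ll1,\qquad e^{-K^{c}}\ll u\ll\frac{\sigma^{1+c}}{K\log K},
\end{equation}
for some $c>0$. At the other extreme, Champagnat and Hass \cite{CH} treat a model of constant size with mutation rate of order one and $K^{-2+c}\ll\sigma\ll K^{-3/2-c}$, by averaging over a Fleming--Viot process. Related work includes Paul \cite{Paul} on power law mutation rates and Bansaye et al.\ \cite{BBEG} on invasion with vanishing fitness. To our knowledge, the region between the ranges of \cite{BBC} and \cite{CH} has remained open, as has the location of its boundary.

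A separate literature studies the speed of adaptation when many beneficial mutations compete. See Gerrish and Lenski \cite{GL} and Desai and Fisher \cite{DF} for heuristics, and \cite{YEC,Kelly,Sch} for theorems on Moran models. The heuristics place the onset of this \emph{clonal interference} at $Ku\log(K\sigma)\approx1$ when $K\sigma$ is large. Our results confirm this as the boundary for \eqref{eq:cead} when $\sigma\ge K^{-1+c}$.

One step of our proof, a two-sided comparison, draws on Foxall's classification of the extinction time of the logistic process \cite{Fox}. There a barely subcritical or barely supercritical chain is trapped between two linear birth and death processes with nearly equal parameters, following Brightwell, House and Luczak \cite{BHL}. The comparison is valid below a ceiling, and an exponential supermartingale bounds the probability of reaching the ceiling. Linear comparisons are also used in \cite{Ch,BBC}, but for the \emph{number} of mutants. This requires the fluctuations of $N/K$, of order $K^{-1/2}$, to be smaller than the advantage $\sigma$. We apply a two-sided comparison to \emph{frequencies}, where these fluctuations cancel, and we put a ceiling on a weighted mass of all other mutants. Any number of mutant families may then be present at once.

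In brief, we prove that the trait follows a canonical equation whenever
\begin{equation}\label{eq:star}
Ku\log(1+K^2\sigma^2)\to0 .
\end{equation}
For symmetric $M$ the limit is \eqref{eq:cead} throughout this region. For centred $M$ and $\sigma\ge K^{-1+c}$, the trait does not move at all on this time scale if the expression in \eqref{eq:star} tends to infinity.

\section{Phase diagram and main results}

The parameters $u$ and $\sigma$ depend on $K$, and all limits are as $K\to\infty$. Put
$$\omega=Ku\sigma^2,\qquad \Lambda=\log\frac1{u\sigma^2}.$$

\noindent\textbf{Assumptions.}
\begin{enumerate}[noitemsep,label=(A\arabic*)]
\item The functions $b,d,\alpha$ are $C^2$, $b$ is bounded, $b>d\ge0$ and $\alpha>0$. The law $M(x,\cdot)$ is supported in $[-1,1]$ and is Lipschitz in $x$ for the Wasserstein distance $W_1$.
\item $\sigma\to0$, $\omega\to0$, $\Lambda=o(K)$ and $K\sigma\to a\in[0,\infty]$.
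\item Initially all individuals have trait $x_0$, where $g(x_0)\neq0$, and $N/K\to\nb(x_0)$.
\end{enumerate}
A trait-dependent mutation probability can be included by giving $M$ an atom at $0$. The condition $\Lambda=o(K)$ keeps the time scale $1/\omega$ below the exponentially long lifetime of the population. The condition $\omega\to0$ follows from \eqref{eq:star}. We call $M$ \emph{centred} if every $M(x,\cdot)$ has mean zero.

We say that the population \emph{follows} a curve $x(\cdot)$ on $[0,T]$ if
$$\sup_{t\le T}\Big(\max_i|x_i(t/\omega)-x(t)|+\big|N(t/\omega)/K-\nb(x(t))\big|\Big)\to0\quad\text{in probability.}$$
We distinguish three regions, of which the first two together make up \eqref{eq:star}.
\begin{enumerate}[noitemsep]
\item \textbf{Weak selection}: $a=0$ and $K^3u\sigma^2\to0$. The population may carry many traits at once. We bound its speed above and below by two functionals of the trait distribution.
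\item \textbf{Isolated sweeps}: $a>0$ and $Ku\log(2+K\sigma)\to0$. Most mutants compete against an effectively uniform resident, and we compute their chance of success by the two-sided comparison.
\item \textbf{Interference}: mutations are much more frequent than this. We bound the displacement along every line of descent.
\end{enumerate}

\begin{theorem}[Weak selection]\label{thm:weak}
Suppose $a=0$, $K^3u\sigma^2\to0$ and $M$ is centred. Let
$$v(x)=\tfrac12\,\nb(x)g(x)\int h^2M(x,dh),$$
and let $x(\cdot)$ solve $x'=v(x)$, $x(0)=x_0$, on $[0,T]$. Then the population follows $x(\cdot)$ on $[0,T]$.
\end{theorem}

This is the gradient equation familiar from quantitative genetics \cite{Lande}. Centring is needed, since otherwise mutation bias moves the trait on a faster time scale. For $u=1$ the condition reads $\sigma\ll K^{-3/2}$. Thus in the logistic model neither the lower bound on $\sigma$ nor the loss in the exponent in \cite{CH} is needed.

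\begin{theorem}[Isolated sweeps]\label{thm:sweep}
Suppose $a>0$ and $Ku\log(2+K\sigma)\to0$. Let
$$v(x)=\nb(x)\int h\,\Pi(x,h)\,M(x,dh),\qquad
\Pi(x,h)=\begin{cases}\dfrac{hg(x)}{1-\exp(-a\,\nb(x)hg(x)/b(x))}&\text{if }a<\infty,\\[2ex] [hg(x)]^+&\text{if }a=\infty,\end{cases}$$
with $\Pi$ extended by continuity where $hg(x)=0$. Let $x(\cdot)$ solve $x'=v(x)$, $x(0)=x_0$, with $g(x(t))\ne0$ on $[0,T]$. Then the population follows $x(\cdot)$ on $[0,T]$.
\end{theorem}

The quantity $\sigma\Pi/b$ is Kimura's fixation probability \cite{Kim}. If $a=\infty$ we obtain \eqref{eq:cead}, and the theorem contains the range \eqref{eq:bbc}. It lowers the bound on $\sigma$ from $K^{-1/2+c}$ to $1/K$, and it removes the factor $\sigma^{1+c}$ from the bound on $u$.

Since $z/(1-e^{-z})-z/2$ is even, for symmetric $M$ the velocities in Theorems \ref{thm:weak} and \ref{thm:sweep} all agree with \eqref{eq:cead}. If $M$ is symmetric, or if $a\in\{0,\infty\}$, then $v$ is locally Lipschitz and vanishes where $g$ does. In these cases $g(x(t))\neq0$ is automatic.

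\begin{theorem}[Interference]\label{thm:int}
Suppose $M$ is centred and either
\begin{enumerate}[noitemsep,label=\alph*)]
\item $Ku\min(1,K^2\sigma^2)/\log K\to\infty$, or
\item $\sigma\ge K^{-1+c}$ for some $c>0$, and $Ku\log K\to\infty$.
\end{enumerate}
Then for every $T$ the population follows the constant curve $x_0$ on $[0,T]$.
\end{theorem}

For centred $M$ with $M(x_0,\{0\})<1$, the right side of \eqref{eq:cead} is non-zero at $x_0$, so Theorem \ref{thm:int} shows that the canonical equation fails. When $\sigma\ge K^{-1+c}$, the threshold is therefore exactly at $Ku\log K\asymp1$. For smaller $\sigma$, a factor of order at most $\log^2K$ separates \eqref{eq:star} from a), and we do not close this gap. We also do not treat the threshold itself, points where $g=0$, or traits of higher dimension.

Section \ref{sec:av} collects generator computations. Section \ref{sec:conc} shows that the population stays concentrated and proves Theorem \ref{thm:int}. Section \ref{sec:lln} reduces the other two theorems to an estimate of the local speed, which is proved in Sections \ref{sec:weak} and \ref{sec:sweep}. The Appendix lists the martingale facts we use.

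\section{Averages over the population}\label{sec:av}

After a reflection we may assume $g(x_0)>0$. Fix a compact interval $I$ on which $g>0$ and whose interior contains the curve to be followed. Constants $c,C>0$, including those in $O(\cdot)$, depend only on the model, $I$, $T$ and $a$, unless a further dependence is shown. Throughout, $K$ is sufficiently large.

For a function $f$ of the trait and of an inherited label, $\av f$ is its average over the population, and $\Var$, $\Cov$ refer to this average. Write $\xb=\av x$, $V=\Var(x)$, and $\Delta=\max_ix_i-\min_ix_i$.

We split the generator as $L=L_0+L_1$. The part $L_0$ treats every birth as clonal, and
$$L_1\Phi=\sum_iuB_i\int\big[\Phi(\text{after a mutant birth from }i)-\Phi(\text{after a clonal birth from }i)\big]M(x_i,dh).$$
A clonal birth from $i$ changes $\av f$ by $(f_i-\av f)/(N+1)$, and the death of $i$ changes it by $-(f_i-\av f)/(N-1)$. Hence
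\begin{equation}\label{eq:price}
L_0\av f=\Cov(f,r),\qquad r(x)=\frac{N}{N+1}b(x)-\frac{N}{N-1}\Big(d(x)+\frac1K\sum_j\alpha(x,x_j)\Big).
\end{equation}
Adding a constant to $r$ has no effect here. This is the cancellation of the fluctuations of $N$ mentioned in the introduction.

For $y\in I$, the \emph{window} $\W(y,\delta)$ is the set of states in which all traits lie in $[y-\delta,y+\delta]$ and $|N/K-\nb(y)|\le\delta$. We take $\delta\le\delta_0$, a small constant. Inside a window, $b,g,\nb$ without an argument are evaluated at $y$, and
\begin{equation}\label{eq:win}
B_i,D_i=b+O(\delta),\qquad r'=g+O(\delta),\quad r''=O(1)\quad\text{on }[y-\delta,y+\delta].
\end{equation}
We have $\Cov(f,\tilde f)=\frac1{2N^2}\sum_{i,j}(f_i-f_j)(\tilde f_i-\tilde f_j)$. So $\Cov(f,r)=(1+O(\delta))g\Cov(f,x)$ whenever $f$ is an increasing function of the trait. In particular,
\begin{equation}\label{eq:mean}
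L_0\xb=(1+O(\delta))gV,\qquad |L_1\xb|\le Cu\sigma,
\end{equation}
and $L_1\xb=0$ if $M$ is centred. The martingale part of $\xb$ has quadratic variation growing at rate at most $C(V+u\sigma^2)/K$.

For $\Phi\in C^2$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
L_0\Phi(\av f)=\Phi'(\av f)\Cov(f,r)+(1+O(\delta))\frac bN\,\Phi''(\xi)\Var f
\end{equation}
for some $\xi$ with $|\xi-\av f|\le\max_i|f_i-\av f|/(N-1)$. If $\lambda>0$ and $\lambda\max_i|f_i-\av f|\le N-1$, it follows that
\begin{equation}\label{eq:exp}
L_0\big(1-e^{-\lambda\av f}\big)\le\lambda e^{-\lambda\av f}\Big(\Cov(f,r)-\frac{c\lambda}{K}\Var f\Big).
\end{equation}
This resembles the exponential supermartingale of \cite{Fox}.

\section{Concentration and interference}\label{sec:conc}

Let $\zeta_0$ be the first time that $\xb\notin I$ or the state is not in $\W(\xb,\delta_0)$. By (A2), $K\le e^\Lambda$ and $T/\omega\le e^\Lambda$. Put
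$$\psi(\kappa)=u\,\sup_x\max_\pm\int(e^{\pm\kappa\sigma h}-1)M(x,dh).$$

\begin{lemma}[Lines of descent]\label{lem:lines}
There are constants $\delta_1,C_1,C_2$ with the following property. Let $\delta=\delta(K)\le\delta_1$ satisfy
\begin{equation}\label{eq:cond}
K\delta\to\infty\qquad\text{and}\qquad\psi(C_2\Lambda/\delta)\le\delta,
\end{equation}
and divide time into blocks of length $s=C_1\Lambda/\delta$. With probability tending to $1$, up to time $\zeta_0\wedge T/\omega$ we have $\Delta<\delta$, and every trait is within $\delta/16$ of the trait of its ancestor at the start of the current block.
\end{lemma}

\begin{proof}
Suppose a block starts with $\Delta\le5\delta/8$. Stop the process at $\zeta_0$, or when some trait is more than $\delta/16$ from that of its ancestor. Until then $\Delta\le3\delta/4$, so any two values of $r$, or of $B_i-D_i$, differ by at most $C\delta$.

\emph{Displacement.} Let $\kappa=C_2\Lambda/\delta$ and $f=\exp(\pm\kappa(x-x_{\rm anc}))$, where $x_{\rm anc}$ is the trait of the ancestor. By \eqref{eq:price} and \eqref{eq:cond}, $L\av f\le C\delta\av f$. A displacement above $\delta/16$ makes $\av f\ge e^{\kappa\delta/16}/N$ for one choice of sign. Its probability within the block is thus at most $CK\exp(CC_1\Lambda-C_2\Lambda/16)$. Once $C_1$ is fixed, this is at most $e^{-2\Lambda}$ for large $C_2$.

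\emph{Competition.} Take two ancestors whose traits differ by at least $\delta/2$. Let $\cU$ and $\cB$ be the families of the upper and the lower one, with sizes $n_\cU,n_\cB$, and let $q=n_\cU/N$. Every value of $B_i-D_i$ in $\cU$ exceeds every value in $\cB$ by at least $\gamma=c\delta$.

Put $Y=n_\cU+N/(K\delta)$ and $R=n_\cB/Y$. We have $Y\ge c/\delta$, the jumps of $Y$ are at most $2$, and their squares accumulate at rate $O(Y)$. The relative drift $LY/Y$ is a weighted mean of the average of $B_i-D_i$ over $\cU$ and its average over the population, and the latter has weight $N/(K\delta Y)$. Expanding $1/Y$ to second order gives
$$LR\le R\Big(-\gamma+\frac CY\Big)\le R\Big(-\frac\gamma2+C_3\delta\,\1\Big\{q\le\frac{C_4}{K\delta}\Big\}\Big)$$
for suitable constants $C_3,C_4$. Let $O_t$ be the time spent so far in the block with $0<q\le C_4/(K\delta)$. Until $\cU$ dies out, $R_t\exp(\gamma t/2-C_3\delta O_t)$ is a supermartingale.

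Next apply \eqref{eq:exp} with $f=\1_\cU$ and $\lambda=\lambda_0K\delta$, where $\lambda_0$ is a large constant and $\delta_1$ is small. Since $|\Cov(f,r)|\le C\delta q(1-q)$,
$$L(1-e^{-\lambda q})\le-c\,\delta\lambda\, q(1-q)e^{-\lambda q}.$$
Hence $(1-e^{-\lambda q_t})e^{c\delta O_t}$ is a supermartingale for small $c$.

While both families are alive, $R\ge c/K$, and $1-e^{-\lambda q}$ is at least a constant times its initial value. We use the first supermartingale on $\{O_s\le\gamma s/(4C_3\delta)\}$ and the second on its complement. The probability of reaching the end of the block unstopped, with both families alive, is then at most $CKe^{-c\delta s}$. This is at most $e^{-5\Lambda}$ for large $C_1$.

There are at most $CK^2$ pairs of ancestors. So, outside an event of probability $Ce^{-2\Lambda}$, either $\zeta_0$ occurs in the block or the block ends with $\Delta\le\delta/2+\delta/8$. Initially $\Delta=0$, and there are at most $e^\Lambda+1$ blocks.
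\end{proof}

Condition \eqref{eq:cond} holds for every fixed $\delta$. Indeed, $\psi(C_2\Lambda/\delta)\le u\big((u\sigma^2)^{-C_2\sigma/\delta}-1\big)$, which tends to $0$ with $\sigma$, uniformly in $u\in(0,1]$.

\begin{lemma}[Concentration]\label{lem:conc}
Let $\Theta=N/K-\nb(\xb)$. There is a sequence $\delta_K\to0$ such that, with probability tending to $1$, $\Delta\le\delta_K$ and $|\Theta|\le\delta_K$ up to time $\zeta_0\wedge T/\omega$.
\end{lemma}

\begin{proof}
Fix $\delta\le\delta_1$. By Lemma \ref{lem:lines} we may stop when $\Delta\ge\delta$. Until then,
$$L\Theta=-(N/K)\,\alpha(\xb,\xb)\,\Theta+O(\delta),$$
and $\Theta$ makes jumps of size $O(1/K)$ at rate $O(K)$. So for a constant $C_5$, $Le^{\delta K\Theta}\le0$ when $\Theta\ge C_5\delta$, and $Le^{\delta K\Theta}\le CKe^{C_5\delta^2K}$ otherwise. The probability that $\Theta$ reaches $2C_5\delta$ is therefore at most $C(1+KT/\omega)e^{-C_5\delta^2K}$. This tends to $0$, because $K/\omega=e^{\Lambda}=e^{o(K)}$. The same argument applies to $-\Theta$. Finally let $\delta\to0$ slowly.
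\end{proof}

On the event in Lemma \ref{lem:conc}, $\zeta_0\le T/\omega$ is possible only if $\xb$ leaves $I$.

\begin{proof}[Proof of Theorem \ref{thm:int}]
Fix a small $\ep>0$ and put $\delta=\ep\min(1,\sqrt{\Lambda\omega})$. We check \eqref{eq:cond}. Passing to subsequences, we may assume $\delta=\ep\sqrt{\Lambda\omega}$, since fixed $\delta$ was covered above. In both cases a) and b), $\Lambda\asymp\log K$ and $K\delta\to\infty$. With $\kappa=C_2\Lambda/\delta$ we have
$$\kappa\sigma=\frac{C_2}{\ep}\sqrt{\frac{\Lambda}{Ku}}.$$
In case a), $\kappa\sigma\to0$. As $M$ is centred,
$$\frac{\psi(\kappa)}{\delta}\le \frac{u\kappa^2\sigma^2}{\delta}\le\frac{C}{\ep^3}\sqrt{\frac{\Lambda}{K^3u\sigma^2}}\to0.$$
In case b) we may assume $Ku\le\log^2K$, since otherwise a) applies. Then $\kappa\sigma=o(\log K)$, so $\psi(\kappa)\le K^{-1+o(1)}$, whereas $\delta\ge\sigma\ge K^{-1+c}$.

By Lemma \ref{lem:lines}, with probability tending to $1$, every trait up to time $\zeta_0\wedge T/\omega$ differs from $x_0$ by at most
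$$\frac\delta{16}\Big(\frac{T\delta}{C_1\Lambda\omega}+1\Big)\le C\ep .$$
For small $\ep$ this keeps $\xb$ in $I$, and Lemma \ref{lem:conc} completes the proof.
\end{proof}

\section{From the local speed to the canonical equation}\label{sec:lln}

\begin{proposition}[Local speed]\label{prop}
Assume the hypotheses of Theorem \ref{thm:weak} or Theorem \ref{thm:sweep}. For each small $\ep>0$ there is $\delta>0$ with the following property. Let $y\in I$, and start from a state in $\W(y,\delta)$ of diameter $\Delta_0$. Let $\zeta\le T/\omega$ be a stopping time no later than the exit time from $\W(y,\delta)$. Then
$$\big|\E[\xb_\zeta]-\xb_0-v(y)\,\omega\E\zeta\big|\le C(\ep\,\omega\E\zeta+\Delta_0)+o(1),$$
where the $o(1)$ is uniform in $y$, the initial state and $\zeta$.
\end{proposition}

We first show that this is enough.

\begin{proof}[Proof of Theorems \ref{thm:weak} and \ref{thm:sweep}]
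Measure time in units of $1/\omega$, and write $X(t)$ for the mean trait. Let $\zeta^*$ be the first time that $X\notin I$, $\Delta>\delta_K$ or $|\Theta|>\delta_K$. Fix $\ep$, the corresponding $\delta$, and a grid $t_k=ks$ of $[0,T]$.

On $\{t_k<\zeta^*\}$ put $y_k=X(t_k)$. Let $\zeta_k$ be the minimum of $t_{k+1}$, $\zeta^*$ and the first exit from $\W(y_k,\delta)$ after $t_k$, and put
$$\xi_k=X(\zeta_k)-y_k-v(y_k)(\zeta_k-t_k).$$
On $\{t_k\ge\zeta^*\}$ put $\xi_k=0$. By Proposition \ref{prop}, $|\E[\xi_k\mid\F_{t_k}]|\le C\ep s+o(1)$.

On $[t_k,\zeta_k]$, the increment of $X$ is a sum of three terms.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item The integral of $L_1\xb$. By \eqref{eq:mean} it vanishes if $a=0$, and it is $O(s)$ if $a>0$.
\item The integral $A$ of $L_0\xb$, which is increasing. By (i) and Proposition \ref{prop}, applied from any time in the interval, the expected remaining increase of $A$ is at most $Cs+o(1)$. Hence $\E[A^2]\le Cs^2+o(1)$ by \eqref{eq:energy}.
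\item A martingale, whose variance is at most $C(\E[A]/K+K^{-2})=o(1)$.
\end{enumerate}
It follows that
\begin{equation}\label{eq:osc}
\E\Big[\sup_{t_k\le t\le\zeta_k}|X(t)-y_k|^2;\ t_k<\zeta^*\Big]\le Cs^2+o(1).
\end{equation}
Leaving $\W(y_k,\delta)$ before $\zeta^*$ requires $|X-y_k|\ge c\delta$. By \eqref{eq:osc}, the probability that this happens in some step is at most $Cs/\delta^2+o(1)$. Also by \eqref{eq:osc}, the martingale with increments $\xi_k-\E[\xi_k\mid\F_{t_k}]$ has variance at most $Cs+o(1)$, and the largest of the squared suprema has mean at most $Cs+o(1)$.

Let $K\to\infty$, then $s\to0$, then $\ep\to0$. We obtain
$$\sup_{t\le T\wedge\zeta^*}\Big|X(t)-x_0-\int_0^tv(X(t'))\,dt'\Big|\to0\quad\text{in probability.}$$
Since $v$ is Lipschitz near $I$, Gronwall's inequality gives $\sup_{t\le T\wedge\zeta^*}|X(t)-x(t)|\to0$ in probability. So with probability tending to $1$, $X$ does not leave $I$, and $\zeta^*>T$ by Lemma \ref{lem:conc}.
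\end{proof}

In the remaining sections we work in the setting of Proposition \ref{prop}, on the original time scale. All generator estimates refer to times before $\zeta$.

\section{Weak selection}\label{sec:weak}

Here we prove Proposition \ref{prop} when $a=0$. Take $\delta\le\ep$ and write $\Sigma=\int h^2M(y,dh)$, so that $v(y)=\nb g\Sigma/2$. Put $J=g\,\E\int_0^\zeta V\,dt$. By \eqref{eq:mean},
\begin{equation}\label{eq:J}
\E[\xb_\zeta]-\xb_0=(1+O(\delta))J .
\end{equation}

\noindent\textbf{Upper bound.} We use the cumulant generating function of the trait, a classical tool in this subject \cite{Bur}, at one particular point. Let
$$\lambda=\frac{K\nb g}{2b},\qquad\Psi=\frac1\lambda\log\av{e^{\lambda x}},\qquad w=\frac{e^{\lambda x}}{\av{e^{\lambda x}}}.$$
Then $\xb\le\Ps i\le\xb+\Delta$.

A clonal birth from $i$ multiplies $\av{e^{\lambda x}}$ by $1+z_i$, where $z_i=(w_i-1)/(N+1)$. The death of $i$ multiplies it by $1-z_i(N+1)/(N-1)$. The function $\varrho(z)=z-\log(1+z)$ is non-negative, increases with $|z|$ on each side of $0$, and satisfies $\varrho(z)+\varrho(-z)\ge z^2$. Therefore
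$$\lambda L_0\Psi\le\Cov(w,r)-(1-C\delta)\frac bN\Var w .$$
Insert $\Cov(w,r)\le(1+C\delta)g\sqrt{V\Var w}$ and maximise over $\Var w$. This gives
$$L_0\Psi\le(1+C\delta)\frac{Ng^2V}{4b\lambda}\le(1+C\delta)\frac{gV}2 .$$
Since $\log$ is concave, $M$ is centred and $\lambda\sigma\to0$,
$$L_1\Psi\le\tfrac12\,ub\lambda\sigma^2(\Sigma+C\delta)\le\omega\big(\tfrac12v(y)+C\delta\big).$$
By Dynkin's formula,
$$\E[\xb_\zeta]-\xb_0-\Delta_0\le\tfrac12(1+C\delta)J+\big(\tfrac12v(y)+C\delta\big)\omega\E\zeta.$$
With \eqref{eq:J}, this is the required upper bound.

\medskip
\noindent\textbf{Lower bound.} Choose an even $C^2$ function $\chi$ with $\chi(z)=z^2$ for $|z|\le\ep/K$, vanishing for $|z|\ge2\ep/K$, and with $0\le\chi(z)\le z^2$ and $|\chi''|\le C$. Put
$$\chi_i=\frac1{N-1}\sum_{j\ne i}\chi(x_i-x_j),\qquad Q=\frac1N\sum_i\chi_i .$$
Then $0\le Q\le4\ep^2/K^2$ and $Q\le2VN/(N-1)$.

The death of $i$ changes $Q$ by $2(Q-\chi_i)/(N-2)$. A clonal birth from $i$ changes it by
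$$\frac{2(N-1)(\chi_i-Q)-2Q}{N(N+1)}.$$
Hence
$$L_0Q\ge-\frac{2\av{B}}{N+1}\,Q-C\sqrt{V\,\tfrac1N\textstyle\sum_i\chi_i^2}.$$
From $\chi(z)\le2\ep|z|/K$ we get $\chi_i\le C(\ep/K)(|x_i-\xb|+\sqrt V)$. Thus
$$L_0Q\ge-(1+C\ep)\frac{4b}{K\nb}V .$$

The mutation part is
$$L_1Q=\frac{2}{N(N+1)}\sum_{i,j}uB_i\int\big[\chi(x_i+\sigma h-x_j)-\chi(x_i-x_j)\big]M(x_i,dh).$$
As $M$ is centred, each integral is at least $-C\sigma^2$. It equals $\sigma^2(\Sigma+O(\delta))$ when $|x_i-x_j|\le\ep/(2K)$, because $K\sigma\to0$. The remaining pairs form a fraction at most $8K^2V/\ep^2$. So
$$L_1Q\ge2ub\sigma^2\big(\Sigma-C\delta-CK^2V/\ep^2\big).$$
Apply Dynkin's formula to $Q$ and multiply by $K\nb g/(4b)$:
$$\big(1+C\ep+CK^3u\sigma^2/\ep^2\big)J\ge(v(y)-C\delta)\,\omega\E\zeta-C/K .$$
Since $K^3u\sigma^2\to0$, the lower bound follows from \eqref{eq:J}. \qed

\section{Isolated sweeps}\label{sec:sweep}

Here we prove Proposition \ref{prop} when $a>0$. Put $\vartheta=Ku$ and $\ell=\log(2+K\sigma)$, so that
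$$K\sigma\ge c,\qquad\vartheta\ell\to0,\qquad u/\sigma\to0 .$$
Take $\delta\le\ep^2$. The mean trait moves by at most $3\delta$ before $\zeta$, and $u\sigma\zeta\le T/(K\sigma)$. So \eqref{eq:mean} gives
\begin{equation}\label{eq:Vint}
\E\int_0^\zeta V\,dt\le C .
\end{equation}

A \emph{clade} is a set of individuals alive at some stopping time, together with all their descendants. Each mutation $m$ occurring up to time $\zeta$ founds a clade. Let $q^m$ be its frequency and $h_m$ its step. Every trait is the trait of an initial ancestor plus the steps along the line of descent. Therefore
\begin{equation}\label{eq:sum}
\Big|\xb_\zeta-\xb_0-\sigma\sum_mh_m\,q^m_\zeta\Big|\le\Delta_0 .
\end{equation}

Let $x_*$ be the lower median of the traits. Call a state \emph{$\eta$-quiet} if
$$K\big\langle(\sigma+|x-x_*|)\,\1\{|x-x_*|>\eta\sigma\}\big\rangle\le\eta .$$
Call a mutation \emph{good} if the state just before it is $\ep^3$-quiet, the parent is within $\ep^3\sigma$ of $x_*$, and $|h_m|\ge\ep$. We need three estimates.

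\begin{lemma}[Any clade]\label{lem:clade}
A clade $\cC$ founded at a stopping time $s\le\zeta$, with frequency $q$, satisfies
$$\E[q_\zeta\mid\F_s]\le CK\big\langle\1_\cC\,(\sigma+(x-\xb)^+)\big\rangle_s .$$
\end{lemma}

\begin{lemma}[Quiet most of the time]\label{lem:quiet}
For each $\eta\in(0,1)$, $\ \omega\,\E\int_0^\zeta\1\{\text{the state is not $\eta$-quiet}\}\,dt\to0$.
\end{lemma}

\begin{lemma}[A good mutation]\label{lem:good}
There are random variables $P_m\ge0$, indexed by the good mutations, with $\sum_mP_m\le C$, such that a good mutation $m$ occurring at time $s$ satisfies
$$\big|\E[q^m_\zeta\mid\F_s]-\sigma\Pi(y,h_m)/b\big|\le C\ep\sigma+o(\sigma)+C\,\E[P_m\mid\F_s].$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop} for $a>0$]
Mutations with parent $i$ and step $dh$ occur at rate $uB_iM(x_i,dh)$. By Lemma \ref{lem:clade}, such a mutation has $\E[q^m_\zeta\mid\F_s]\le C(\sigma+(x_i-\xb)^+)$. In an $\ep^3$-quiet state, a fraction at most $C\ep^3$ of the individuals are further than $\ep^3\sigma$ from $x_*$. So the mutations that are not good contribute to $\sigma\E\sum_m|h_m|q^m_\zeta$ at most
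$$C\vartheta\sigma\,\E\int_0^\zeta\big(\ep\sigma+\sigma\1\{\text{not $\ep^3$-quiet}\}+\sqrt V\big)dt\le C\ep\,\omega\E\zeta+o(1).$$
Here we used Lemma \ref{lem:quiet}, and also \eqref{eq:Vint} with the Cauchy--Schwarz inequality, which bounds the last term by $C\vartheta\sigma/\sqrt\omega=C\sqrt\vartheta$.

For the good mutations, Lemma \ref{lem:good} allows us to replace $q^m_\zeta$ by $\sigma\Pi(y,h_m)/b$. The total error is at most $C\ep\,\omega\E\zeta+o(1)+C\sigma$. As $\Pi$ is bounded, we may extend the resulting sum to all mutations, with an error of the same order. Its mean is then
$$\frac{\sigma^2}{b}\,\E\int_0^\zeta\sum_iuB_i\int h\,\Pi(y,h)M(x_i,dh)\,dt=(v(y)+O(\delta))\,\omega\E\zeta .$$
Now apply \eqref{eq:sum}.
\end{proof}

\subsection{A bound for any clade}

\begin{proof}[Proof of Lemma \ref{lem:clade}]
We weight each member of the clade by a smoothed version of its advantage. For $|z|\le3\delta$ let
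$$\phi(z)=e^{Az}\Big(\sigma+\frac1\kappa\log(1+e^{\kappa z})\Big),\qquad\kappa=\kappa_0K .$$
The constants are chosen in this order: $A$ large and $\kappa_0$ small, then $\lambda_0$ (below) large, then $\delta$ small. We write $C_0$ for constants that depend on none of these choices. Since $K\sigma\ge c$,
$$\tfrac12(\sigma+z^+)\le\phi\le C(\sigma+z^+),\qquad A\phi\le\phi'\le2,\qquad0\le\phi''\le2\kappa\phi',\qquad|z|\phi'\le C\phi .$$
Put $z_i=x_i-\xb$ and $\phi_i=\phi(z_i)$, and define
$$Z=\av{\1_\cC\phi},\qquad S=\av{\1_\cC\phi^2},\qquad p=\av{\1_\cC\phi'}.$$
Then $AZ\le p\le2q$, $Z^2\le qS$, $\sigma Z\le2S$ and $\sigma^2q\le4S$. We stop when $q>1/20$. If this holds at time $s$, the lemma is trivial.

A clonal birth ($\iota=1$) or death ($\iota=-1$) of individual $i$ moves $\xb$ by $\iota z_i/(N+\iota)$. Expanding $\phi$, we find that $Z$ changes by
\begin{equation}\label{eq:jumpZ}
\frac{\iota}{N+\iota}\big(\1_\cC(i)\phi_i-Z-pz_i\big)+R_i,\qquad
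|R_i|\le\frac{C}{K^2}\big(p|z_i|+\1_\cC(i)\phi_i\big)+\frac{C_0\kappa_0}{K}\,pz_i^2 .
\end{equation}
Summing over the transitions,
$$L_0Z\le\Cov(\1_\cC\phi,r)-p\Cov(x,r)+C(p\sqrt V+Z)/K+C_0\kappa_0\,pV .$$
By \eqref{eq:win}, $r(x_i)-\av r\le C_0(z_i^++V)$, so the first term is at most $CS+C_0pV/A$. Also $Z/K\le CS$. For any $\eta>0$ we have $p\sqrt V/K\le\eta pV+p/(\eta K^2)$, and $p/K^2\le CS$. Since $\Cov(x,r)\ge V/C_0$, our choice of $A$ and $\kappa_0$ gives
$$L_0Z\le CS-cpV .$$

For the squared jumps, note that $pz_i\le4q\phi_i$. Hence the average over $i$ of the square of the bracket in \eqref{eq:jumpZ} is at least
$$\av{\1_\cC(\phi-pz)^2}-Z^2\ge\big((1-4q)^2-q\big)S\ge S/2 .$$
The remainders satisfy $K\sum_iR_i^2\le C\delta^2pV+CK^{-2}(pV+S)$. All jumps of $Z$ are $O(\delta/K)$. With $\lambda=\lambda_0K$ we obtain
$$L_0e^{-\lambda Z}\ge\lambda e^{-\lambda Z}\Big(-CS+cpV+c\lambda_0S-C\lambda_0\big(\delta^2pV+K^{-2}(pV+S)\big)\Big)\ge\lambda e^{-\lambda Z}S .$$

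Replacing a clonal child of $i$ by a mutant changes $Z$ by at most $C(\sigma/K)(\1_\cC(i)+q)$. So
$$|L_1e^{-\lambda Z}|\le C\lambda e^{-\lambda Z}u\sigma q\le C\lambda e^{-\lambda Z}(u/\sigma)S .$$
As $u/\sigma\to0$, the process $1-e^{-\lambda Z}$ is a supermartingale until $q>1/20$ or $\zeta$. Also $1-e^{-\lambda Z}\ge cq$, because $\lambda Z\ge\lambda_0K\sigma q/2$. Optional stopping gives $\E[q_\zeta\mid\F_s]\le C\lambda Z_s$.
\end{proof}

\subsection{Time spent outside quiet states}

For $p_0>0$ define
\begin{equation}\label{eq:G}
G(p)=\log\frac{p+p_0}{1-p+p_0},\qquad\text{so that}\qquad G'=\frac1{p+p_0}+\frac1{1-p+p_0},\qquad|G''|\le\frac{G'}{p_0}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:quiet}]
Let $w=\eta\sigma/3$. For $|z-y|\le3\delta$ put $\chi_z(x)=\min(1,(x-z)^+/w)$ and $p_z=\av{\chi_z}$. Take $p_0=C_6/(Kw)$ in \eqref{eq:G}. The function $\chi_z$ is increasing and $(1/w)$-Lipschitz, so $\Cov(\chi_z,x)\ge w\Var\chi_z$. For a large constant $C_6$, \eqref{eq:taylor} then yields
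$$L_0G(p_z)\ge c\,G'(p_z)\Cov(\chi_z,x)\ge0 .$$

Let $\mu$ be the empirical law of the traits, and suppose $z\ge x_*+w$. Pairing each individual above $z$ with those at or below the median gives $\Cov(\chi_z,x)\ge wp_z/2$. Hence
$$L_0G(p_z)\ge cw\min\big(1,Kw\,\mu(x\ge z+w)\big).$$
Symmetrically, $L_0G(p_z)\ge cw\min(1,Kw\,\mu(x\le z))$ for $z\le x_*-2w$. So $\Gamma=\int_{y-3\delta}^{y+3\delta}G(p_z)\,dz$ satisfies
$$L_0\Gamma\ge cwU,\qquad U=\int_{2w}^\infty\min\big(1,Kw\,\mu(|x-x_*|\ge\xi)\big)\,d\xi .$$
Moreover $|\Gamma|\le C\ell$, and $|L_1\Gamma|\le Cu\sigma/p_0\le C\vartheta\sigma w$. By Dynkin's formula,
\begin{equation}\label{eq:U}
\E\int_0^\zeta U\,dt\le C\ell/w+C\vartheta\sigma\,\E\zeta .
\end{equation}

If $U<w$, monotonicity of the integrand gives $Kw\,\mu(|x-x_*|\ge3w)\le U/w<1$. The minimum with $1$ is then inactive for $\xi\ge3w$, and
$$K\big\langle(\sigma+|x-x_*|)\1\{|x-x_*|>3w\}\big\rangle\le\frac{(\sigma+3w)U}{w^2}+\frac Uw\le\frac{27\,U}{\eta^2\sigma}.$$
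A state that is not $\eta$-quiet thus has $U\ge\eta^3\sigma/27$. By \eqref{eq:U}, the quantity in the lemma is at most $C(\eta)(\vartheta\ell+\vartheta)$, which tends to $0$.
\end{proof}

\subsection{The fate of a good mutation}

\begin{proof}[Proof of Lemma \ref{lem:good}]
Fix a good mutation, with time $s$ and step $h$. All expectations are conditional on $\F_s$, and $x_*$ is frozen at its value just before $s$. Divide the population into three groups:
\begin{itemize}[noitemsep]
\item $\cA$, the mutant and its descendants that carry no further mutation;
\item $\cR$, the individuals within $\ep^3\sigma$ of $x_*$ just before $s$, and their descendants that carry no further mutation;
\item $\cO$, everybody else.
\end{itemize}
Let $\cA'\subset\cO$ be the part of the mutant's clade outside $\cA$. Put
$$n=|\cA|+|\cR|,\qquad\rho=|\cA|/n,\qquad\varphi(x)=\sigma+|x-x_*|,\qquad W_\cD=K\av{\1_\cD\varphi}$$
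for $\cD\in\{\cO,\cA'\}$. At time $s$ we have $\rho=1/n$, $W_\cO\le\ep^3$ and $W_{\cA'}=0$.

Let $\tau$ be the first time that $\rho=0$, or $\rho\ge1-\ep^2/(K\sigma)$, or $W_\cO\ge\ep^2$, or $\zeta$ is reached. The third condition is our ceiling. Before $\tau$, each member of $\cO$ has $\varphi\le C\ep^2$. So up to and including time $\tau$,
\begin{equation}\label{eq:small}
W_\cO\le C\ep^2,\qquad n=(1+O(\ep^2))K\nb,\qquad\av{|x-x_*|}\le C\sigma .
\end{equation}

\noindent\textit{Step 1: two-sided comparison.} The ratio $\rho$ changes only at clonal births and deaths in $\cA\cup\cR$. The trait of $\cA$ exceeds every trait in $\cR$ by $\sigma(h+O(\ep^3))$. Apply the computation behind \eqref{eq:taylor} to this subpopulation, with birth rates $(1-u)B_i$. For $\Phi\in C^2$ it gives
\begin{equation}\label{eq:rho}
L\Phi(\rho)=\rho(1-\rho)\Big[\sigma\big(hg+O(\ep^2)\big)\Phi'(\rho)+\frac{b}{K\nb}\big(1+O(\ep^2)\big)\Phi''(\xi)\Big],\qquad|\xi-\rho|\le C/K .
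\end{equation}
Let $f_\gamma(\rho)=(1-e^{-\gamma\rho})/(1-e^{-\gamma})$, with $f_0(\rho)=\rho$, and put
$$\gamma_\pm=K\sigma\big(\nb hg/b\pm C_7\ep^2\big).$$
For a large constant $C_7$, \eqref{eq:rho} shows that $f_{\gamma_+}(\rho)$ is a supermartingale and $f_{\gamma_-}(\rho)$ is a submartingale on $[s,\tau]$. The map $\gamma\mapsto\gamma/(1-e^{-\gamma})$ is $1$-Lipschitz and differs from $\gamma^+$ by at most $1$. Hence
\begin{equation}\label{eq:kim}
f_{\gamma_\pm}(\rho_s)=\sigma\Pi(y,h)/b+O(\ep^2\sigma)+o(\sigma).
\end{equation}
Let $F=f_{C_8K\sigma}$, with $C_8$ a large constant. Then $F(\rho)$ is also a supermartingale on $[s,\tau]$, and
$$F(\rho)\asymp\min(1,K\sigma\rho),\qquad F(\rho_s)\le C\sigma,\qquad f_{\gamma_\pm}\le CF,\qquad\rho F'(\rho)\le F(\rho).$$

\noindent\textit{Step 2: duration.} Take $p_0=C_9/(\ep K\sigma)$ in \eqref{eq:G}, with $C_9$ large. Since $|h|\ge\ep$ and $1-\rho>\ep^2/(K\sigma)$ before $\tau$, \eqref{eq:rho} gives
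$$\operatorname{sgn}(h)\,LG(\rho)\ge c\ep\sigma\,G'(\rho)\rho(1-\rho)\ge c(\ep)\,\sigma F(\rho).$$
Also $0\le G(\rho)-G(0)\le C\ell F(\rho)$, and $\E F(\rho_\tau)\le C\sigma$. By Dynkin's formula,
\begin{equation}\label{eq:dur}
\E\int_s^\tau F(\rho)\,dt\le C(\ep)\,\ell .
\end{equation}

\noindent\textit{Step 3: the ceiling.} For $\cD\in\{\cO,\cA'\}$ let $H_\cD=1-e^{-\lambda_0W_\cD}$ and $S=\av{\1_\cD\varphi^2}$. Here $\lambda_0$ is a large constant, fixed before $\ep$. By \eqref{eq:small}, $r(x_i)-\av r\le C\varphi(x_i)$ and $\Var(\1_\cD\varphi)\ge S/2$. So \eqref{eq:exp}, with $f=K\1_\cD\varphi$, gives
$$L_0H_\cD\le-c\lambda_0^2KS\le-c\lambda_0^2\sigma W_\cD .$$
A mutant birth changes $W_\cD$ by $O(\sigma)$ relative to a clonal one. Only parents in $\cA\cup\cA'$ can affect $W_{\cA'}$ in this way. Thus
$$L_1H_\cO\le C\lambda_0\vartheta\sigma,\qquad L_1H_{\cA'}\le C\lambda_0(\vartheta\sigma\rho+uW_{\cA'}).$$
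As $u=o(\sigma)$, we get $LH_{\cA'}\le C\vartheta\sigma F(\rho)$. By \eqref{eq:dur} and $\vartheta\ell\to0$,
\begin{equation}\label{eq:sub}
\E[W_{\cA'}(\tau)]=o(\sigma).
\end{equation}

Next consider the product $F(\rho)H_\cO$. When $\rho$ jumps, $W_\cO$ changes only through $N$, by $O(W_\cO/K)$. The absolute jumps of $F(\rho)$ accumulate at rate at most $C\rho F'(\rho)\le CF(\rho)$. The cross term in $L(FH_\cO)$ is therefore at most $C\lambda_0FW_\cO/K\le C\lambda_0\sigma FW_\cO$. For large $\lambda_0$ it is absorbed by $F\,L_0H_\cO$. Since $LF\le0$, we obtain $L(FH_\cO)\le C\vartheta\sigma F$. Hence $\E[(FH_\cO)_\tau]\le C\ep^3\sigma+o(\sigma)$ by \eqref{eq:dur}, and
\begin{equation}\label{eq:ceil}
\E[F(\rho_\tau);\,W_\cO(\tau)\ge\ep^2]\le C\ep\sigma+o(\sigma).
\end{equation}

\noindent\textit{Step 4: conclusion.} Let $\mathsf{Win}=\{\rho_\tau\ge1-\ep^2/(K\sigma)\}$, so that $\P(\mathsf{Win})\le C\sigma$. Call the mutation \emph{pending} if $\mathsf{Win}$ fails, $\rho_\tau>0$ and $W_\cO(\tau)<\ep^2$. In that case $\tau=\zeta$. Put $P_m=F(\rho_\tau)\1\{m\text{ is pending}\}$. By \eqref{eq:ceil},
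$$e:=\E[F(\rho_\tau);\,\mathsf{Win}^c]\le C\ep\sigma+o(\sigma)+\E[P_m].$$
On $\mathsf{Win}$ we have $f_{\gamma_\pm}(\rho_\tau)\ge1-C\ep^2$. Optional stopping in Step 1 gives
$$(1-C\ep^2)\,\P(\mathsf{Win})\le f_{\gamma_+}(\rho_s),\qquad f_{\gamma_-}(\rho_s)\le\P(\mathsf{Win})+Ce .$$

By \eqref{eq:small}, $\sigma+(x-\xb)^+\le C\varphi(x)$ at time $\tau$. We apply Lemma \ref{lem:clade} at that time. On $\mathsf{Win}$, applied to the complement of the mutant's clade, it gives $\E[q^m_\zeta\mid\F_\tau]\ge1-C\ep^2$. On $\mathsf{Win}^c$, applied to the clade itself, it gives $\E[q^m_\zeta\mid\F_\tau]\le C(F(\rho_\tau)+W_{\cA'}(\tau))$. With \eqref{eq:sub},
$$|\E[q^m_\zeta]-\P(\mathsf{Win})|\le C\ep^2\sigma+Ce+o(\sigma).$$
Combining these bounds with \eqref{eq:kim} proves the stated estimate.

It remains to bound $\sum_mP_m$. Let $m_0$ be the earliest pending mutation, if there is one. At time $\zeta$, the groups $\cA$ of the later pending mutations are disjoint and lie in the group $\cO$ of $m_0$. For each of them, $P_m\le CK\sigma|\cA|/N$. Therefore $\sum_mP_m\le1+CW_\cO(\zeta)\le C$, where $\cO$ is the group belonging to $m_0$.
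\end{proof}

\section*{Appendix: Martingale facts}

Before the stopping times used above, the process has bounded jump rates. So for bounded $\Phi$ and bounded $\zeta$ we have Dynkin's formula,
$$\E[\Phi_\zeta]-\Phi_0=\E\int_0^\zeta L\Phi\,dt .$$
A non-negative supermartingale started from $z$ reaches level $l$ with probability at most $z/l$. Finally, let $A$ be continuous, adapted and increasing, with $A_0=0$ and $\E[A_\infty-A_t\mid\F_t]\le\beta$ for all $t$. Then
\begin{equation}\label{eq:energy}
\E[A_\infty^2]=2\,\E\int_0^\infty(A_\infty-A_t)\,dA_t\le2\beta\,\E[A_\infty]\le2\beta^2 .
\end{equation}

\end{document}
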